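\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\btau}{{\boldsymbol{\tau}}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Lipschitz equivalence and touching structures]{An algebraic criterion for the Lipschitz equivalence of self-similar sets with touching structures}
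\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T\subset\bR$ be a self-similar set some of whose basic intervals touch, and let $D$ be a dust-like set with the same ratios. Ruan, Wang and Xi proved that $D$ and $T$ are Lipschitz equivalent if the first and last ratios are commensurable and every touching letter is substitutable. We replace substitutability by a weaker multiplicative condition, and prove that the new condition is also necessary for all \emph{regular} contraction vectors. These include every vector with at most five branches and every vector with irreducible characteristic polynomial. If the condition fails for such a vector, then $T$ is not equivalent to any dust-like self-similar set. For arbitrary vectors the condition is necessary up to a finite group, and an example with seven branches shows that this group cannot be omitted.
\end{abstract}

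\maketitle

\section{Introduction}

\subsection{Motivation}

Two metric spaces $E$ and $F$ are \emph{Lipschitz equivalent}, written $E\sim F$, if there is a bi-Lipschitz bijection between them. A self-similar set is \emph{dust-like} if its first-level pieces are pairwise disjoint. The Lipschitz class of such a set depends only on its ratios. The way in which it depends on them has been studied since Cooper and Pignataro \cite{CP} and Falconer and Marsh \cite{FM}; see \cite{RRW,RZ,XX21} and the survey \cite{Survey}.

When pieces touch, their arrangement matters too. We work in the setting of \cite{RWX}. Let $\brho=(\rho_1,\dots,\rho_n)$, $n\ge3$, be a \emph{contraction vector}, that is, $\rho_j>0$ and $\sum\rho_j<1$. Let $\Psi_j(x)=\rho_jx+t_j$ be maps with
\[
\Psi_1(0)=0,\qquad \Psi_n(1)=1,\qquad \Psi_j(1)\le\Psi_{j+1}(0)\quad(1\le j<n).
\]
A letter $i$ is \emph{touching} if $\Psi_i(1)=\Psi_{i+1}(0)$. We assume that the set $\Sigma_T$ of touching letters is nonempty. Let $T$ be the attractor of $\{\Psi_j\}$, and let $D$ be a dust-like self-similar set with ratios $\brho$. The problem is to decide when $D\sim T$.

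David and Semmes \cite{DS} raised this question for $\brho=(1/5,1/5,1/5)$, and Rao, Ruan and Xi \cite{RRX} showed that $D\sim T$ in that case. For $n=3$, Xi and Ruan \cite{XR07} proved that $D\sim T$ if and only if $\log\rho_1/\log\rho_3\in\bQ$. For general $n$, Ruan, Wang and Xi \cite{RWX} proved that $\log\rho_1/\log\rho_n\in\bQ$ is necessary, and showed that it is not sufficient when $n=4$. Their main theorem says that it is sufficient if every touching letter is \emph{substitutable}, a notion recalled below.

Xi and Xiong \cite{XX} then classified the totally disconnected self-similar sets with the open set condition whose ratios are \emph{all} commensurable. For such ratios one always has $D\sim T$. For general ratios we know of no necessary and sufficient condition beyond $n=3$. In this paper we give one that covers all $n\le5$ and a large class of vectors for every $n$.

\subsection{Notations and Examples}

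Put $\Sigma_n=\{1,\dots,n\}$. Words are finite and may be empty. For a word $\bu=u_1\cdots u_k$ we write $\rho_\bu=\rho_{u_1}\cdots\rho_{u_k}$, $\Psi_\bu=\Psi_{u_1}\circ\dots\circ\Psi_{u_k}$ and $T_\bu=\Psi_\bu(T)$. The word $j^k$ consists of $k$ copies of $j$. Whenever $\log\rho_1/\log\rho_n\in\bQ$, we fix positive integers $p,q$ and put
\[
\lambda=\rho_1^p=\rho_n^q .
\]

Following \cite{Survey}, we say that $\brho$ is \emph{derived from} a contraction vector $\btau=(\tau_1,\dots,\tau_m)$ if $\rho_j=\tau_{\omega_j}$ for words $\omega_1,\dots,\omega_n$ whose cylinders partition $\Sigma_m^\bN$. The main case to keep in mind is $\btau=\brho$. Let $\Gamma=\Gamma(\btau)$ be the multiplicative group generated by the $\tau_j$, and let $\Gamma^+=\Gamma^+(\btau)$ be the set of all products $\tau_\bu$, including $1$.

\begin{defi}
Assume that $\log\rho_1/\log\rho_n\in\bQ$ and that $\brho$ is derived from $\btau$. A touching letter $i$ is \emph{weakly substitutable over $\btau$} if, for some integer $k\ge0$,
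\[
\lambda^k\rho_{i+1}/\rho_i\in\Gamma^+(\btau)\qquad\text{or}\qquad
\lambda^k\rho_i/\rho_{i+1}\in\Gamma^+(\btau).
\]
\end{defi}

In \cite{RWX}, $i$ is called substitutable if there are $k,k'\ge0$ and a nonempty word $\bu$ such that either
\begin{itemize}
\item $\rho_{i+1}\rho_1^k=\rho_i\rho_1^{k'}\rho_\bu$ and the last letter of $\bu$ is not in $\{1\}\cup(\Sigma_T+1)$, or
\item $\rho_i\rho_n^k=\rho_{i+1}\rho_n^{k'}\rho_\bu$ and the last letter of $\bu$ is not in $\{n\}\cup\Sigma_T$.
\end{itemize}
Such a letter is weakly substitutable over $\brho$. The converse is false.

\begin{example}\label{ex:ends}
The letters $1$ and $n-1$, if touching, are always weakly substitutable over $\brho$, because $\lambda/\rho_1$ and $\lambda/\rho_n$ lie in $\Gamma^+(\brho)$. Now let $n=4$, $\Sigma_T=\{1,3\}$ and $\rho_1=\rho_4$, with $\log\rho_1,\log\rho_2,\log\rho_3$ linearly independent over $\bQ$. For $i=1$ the second equation above has no solution. In the first one, $\bu$ can contain only the forbidden letters $1,2,4$. So the letter $1$ is not substitutable.
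\end{example}

We attach some further objects to $\btau$ and $\lambda$. Let
\[
J=\{j\in\Sigma_m:\ \lambda^k/\tau_j\in\Gamma^+\text{ for some }k\ge0\},
\]
and let $G$ be the group generated by $\{\tau_j:j\in J\}$. The group ring $\bZ[\Gamma]$ is a ring of Laurent polynomials, and we write $z(r)$ for the monomial corresponding to $r\in\Gamma$. The \emph{characteristic polynomial} of $\btau$ and its restriction to $J$ are
\[
P=1-\sum_{j=1}^m z(\tau_j),\qquad P_J=1-\sum_{j\in J}z(\tau_j).
\]
Let $H$ be the set of homomorphisms $\chi:\Gamma\to(0,\infty)$ with $\sum_j\chi(\tau_j)=1$. Each $r\in\Gamma$ gives a function $\hat r(\chi)=\chi(r)$ on $H$. Define a ring of functions on $H$ and a subgroup of $\Gamma$ by
\[
\cO=\bZ[\hat\tau_1,\dots,\hat\tau_m,\hat\lambda^{-1}],\qquad
U=\{r\in\Gamma:\ \hat r\text{ is a unit of }\cO\}.
\]
We write $U(\btau)$, $\cO(\btau)$ and so on when the vector has to be specified. We call $\btau$ \emph{regular} if $U=G$.

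\begin{prop}\label{prop:regular}
The group $G$ is a subgroup of finite index in $U$. The vector $\btau$ is regular in each of the following cases:
\begin{itemize}
\item[(a)] $\Gamma/G$ is torsion-free;
\item[(b)] $J$ has exactly two elements;
\item[(c)] $P$ or $P_J$ is irreducible in $\bQ[\Gamma]$;
\item[(d)] $\btau=\brho$ and $n\le5$.
\end{itemize}
\end{prop}

\subsection{Statement of Results}

We begin with a necessary condition and a sufficient condition, both valid for all $n$ and $\brho$.

\begin{thm}\label{thm:nec}
Assume that $T$ is Lipschitz equivalent to some dust-like self-similar set in some $\bR^d$. Then $\log\rho_1/\log\rho_n\in\bQ$, and for every touching letter $i$ one of the numbers $\rho_{i+1}/\rho_i$ and $\rho_i/\rho_{i+1}$ belongs to $\Gamma^+(\brho)\,U(\brho)$.
\end{thm}

\begin{thm}\label{thm:suf}
Assume that $\log\rho_1/\log\rho_n\in\bQ$ and that $\brho$ is derived from $\btau$. If every touching letter is weakly substitutable over $\btau$, then $D\sim T$.
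\end{thm}

Theorem~\ref{thm:suf} contains the main theorem of \cite{RWX}, and it also applies to Example~\ref{ex:ends}. Weak substitutability over $\brho$ says that one of $(\rho_{i+1}/\rho_i)^{\pm1}$ lies in $\Gamma^+G$. So the two theorems differ by at most the finite group $U/G$. When this group is trivial we obtain our main result.

\begin{thm}\label{thm:main}
Assume that $\log\rho_1/\log\rho_n\in\bQ$ and that $\brho$ is derived from a regular vector $\btau$, possibly $\btau=\brho$. Then the following are equivalent:
\begin{enumerate}
\item $D\sim T$;
\item $T$ is Lipschitz equivalent to some dust-like self-similar set;
\item every touching letter is weakly substitutable over $\btau$.
\end{enumerate}
\end{thm}

With Proposition~\ref{prop:regular}(d), this settles the problem up to five branches.

\begin{corol}\label{cor:five}
Let $n\le5$. Then $D\sim T$ if and only if $\log\rho_1/\log\rho_n\in\bQ$ and every touching letter is weakly substitutable over $\brho$.
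\end{corol}

\begin{corol}\label{cor:four}
Let $n=4$. Then $D\sim T$ if and only if $\log\rho_1/\log\rho_4\in\bQ$ and, in case $2\in\Sigma_T$, there are integers $a,b,c,d$ with
\[
\rho_2^a\rho_3^b=\rho_1^c\rho_4^d,\qquad \min(a,b)\ge-1,\qquad \max(a,b)\ge1 .
\]
\end{corol}

\begin{proof}
By Example~\ref{ex:ends} only the letter $2$ matters. Every number $\rho_1^c\rho_4^d$ becomes a product of nonnegative powers of $\rho_1$ and $\rho_4$ after multiplication by a large power of $\lambda$. Hence $\lambda^k\rho_3/\rho_2\in\Gamma^+$ for some $k$ exactly when the displayed equation has a solution with $a\ge1$ and $b\ge-1$. The other alternative is symmetric.
\end{proof}

For $n=4$, $\rho_1=\rho_4$ and $\Sigma_T=\{2\}$, it was shown in \cite{RWX} that $D\sim T$ forces $\rho_2^s$ and $\rho_3^s$ to be algebraically dependent, where $s=\dim_HT$. Corollary~\ref{cor:four} identifies the relation that must hold. For instance, it gives $D\not\sim T$ for $\brho=(\frac1{36},\frac1{16},\frac{25}{144},\frac1{36})$, where $s=1/2$ and all $\rho_j^s$ are rational.

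One would like Corollary~\ref{cor:five} to hold for every $n$. It does not. In fact the answer can change when one ratio is merely repeated.

\begin{thm}\label{thm:example}
Let $a,b>0$ satisfy $2a+b<1$ and $\log a/\log b\notin\bQ$, and let $\Sigma_T=\{3\}$.
\begin{enumerate}
\item If $\brho=(a^2,a^2,b,ab,a^2,a^2)$, then $T$ is not Lipschitz equivalent to any dust-like self-similar set.
\item If $\brho=(a^2,a^2,b,ab,ab,a^2,a^2)$, then $D\sim T$, although the letter $3$ is not weakly substitutable over $\brho$.
\end{enumerate}
\end{thm}

We do not obtain a complete criterion for vectors that are not derived from a regular one. In particular, we do not know whether the condition of Theorem~\ref{thm:nec} is always sufficient, or whether Corollary~\ref{cor:five} holds for $n=6$.

Several of our tools have precedents. The description of images of separated sets comes from \cite{FM}. Lemma~\ref{lem:linear} adapts the measure-preserving property of \cite{CP,XR08} and the finiteness statement drawn from it in \cite{RRW}. Lemma~\ref{lem:unit} is a version, for general ratios, of a computation of the ideal of an IFS in \cite{XX}, where bi-Lipschitz maps are also built from nested partitions. Varying the weights over $H$ and passing to a boundary face is in the spirit of the invariants of Markov chains in \cite{MT}. The exchange in Lemma~\ref{lem:exchange} develops the substitution of \cite{RWX}.

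Section~2 contains the proofs of Theorem~\ref{thm:nec} and Proposition~\ref{prop:regular}. The remaining theorems are proved in Section~3.

\section{Necessary condition for $D\sim T$}

\subsection{Inner sets and tiles}

Let $X=\Sigma_n^\bN$ and $X_\bu=\bu X$, and let $\pi:X\to T$ be the coding map. Two distinct sequences have the same image exactly when they form a \emph{touching pair}
\[
\{\bv\, i\,n^\infty,\ \bv\,(i+1)\,1^\infty\},\qquad i\in\Sigma_T .
\]
A clopen subset of $X$ is \emph{saturated} if it splits no touching pair. Through $\pi$ we identify saturated sets with clopen subsets of $T$. A saturated set is \emph{inner} if it contains neither $1^\infty$ nor $n^\infty$. If $A$ is saturated, then $\bu A$ can split only the pairs containing $\bu1^\infty$ or $\bu n^\infty$. In particular, $\bu A$ is inner whenever $A$ is.

Put $\kappa=\min\rho_j$. For $0<t<1$, let $\cC_t$ be the set of words $\bu$ with $\rho_\bu\le t$ whose proper prefixes all have ratio greater than $t$. The cylinders $X_\bu$, $\bu\in\cC_t$, partition $X$, and $\kappa t<\rho_\bu\le t$ for these words.

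Since $\sum\rho_j<1$, some letter $j_0<n$ is not touching. The sets
\[
L=\bigcup_{j\le j_0}X_j,\qquad R=\bigcup_{j>j_0}X_j
\]
are saturated. The sets $K_1=L\setminus 1L$ and $K_2=R\setminus nR$ are inner.

Let $x_1,\dots,x_n$ be elements of a commutative ring with $\sum x_j=1$. If a clopen set $E\subset X$ is a disjoint union of cylinders $X_\bu$, its \emph{class} is $[E]=\sum x_\bu$. This does not depend on the decomposition, and $[\bu E]=x_\bu[E]$.

\begin{lemma}\label{lem:unit}
If $x_1^p=x_n^q$ for some $p,q\ge1$, then the classes of inner sets generate $\bZ[x_1,\dots,x_n]$ as an additive group.
\end{lemma}

\begin{proof}
They generate an ideal, since $jA$ is inner whenever $A$ is. Suppose that this ideal lies in a maximal ideal, and compute in the residue field. The sets $K_1$, $K_2$, $(j_0+1)L$ and $jR\cup(j+1)L$, for $1\le j<n$, are inner. Hence
\[
(1-x_1)[L]=(1-x_n)[R]=x_{j_0+1}[L]=0,\qquad x_j[R]+x_{j+1}[L]=0 .
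\]
If $[L]\ne0$, then $x_1=1$ and, successively, $x_{j_0+1}=\dots=x_n=0$. If $[L]=0$, then $[R]=1$, so $x_n=1$ and $x_1=0$. Both cases contradict $x_1^p=x_n^q$.
\end{proof}

A \emph{tile} is a set $A=\bu K_e$ with $e\in\{1,2\}$, regarded as a subset of $T$. We put $w(A)=\rho_\bu$. Uniformly over all tiles,
\begin{equation}\label{eq:tile}
\diam A\asymp w(A),\qquad \dist(A,T\setminus A)\gtrsim w(A).
\end{equation}
Each $K_e$ is a finite disjoint union of sets $jL$ and $jR$. Moreover,
\[
L\setminus\{1^\infty\}=\bigcup_{a\ge0}1^aK_1,\qquad R\setminus\{n^\infty\}=\bigcup_{a\ge0}n^aK_2 .
\]
So, apart from finitely many points, $\bu K_e$ is the disjoint union of finitely many \emph{chains} of tiles, of the form $(\bu j1^aK_1)_{a\ge0}$ or $(\bu jn^aK_2)_{a\ge0}$. We call the members of these chains the \emph{children} of $\bu K_e$. Every tile is a child of another one, except for the pairwise disjoint tiles $1^aK_1$ and $n^aK_2$. Therefore the tiles properly contained in a tile $A$ are exactly the descendants of $A$.

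\subsection{A measure-preserving property}

Until the end of Subsection~2.4, $f:T\to F$ is a bi-Lipschitz bijection onto a dust-like self-similar set with ratios $\sigma_1,\dots,\sigma_l$. We may take $F=\Sigma_l^\bN$ with the metric $\sigma_{y\wedge y'}$, where $y\wedge y'$ is the longest common prefix. The cylinder $F_\bk$ then has diameter $\sigma_\bk$. Let $s$ be the common dimension of $T$ and $F$. Let $\nu$ and $\nu'$ be the self-similar measures on $T$ and $F$ with weights $\rho_j^s$ and $\sigma_j^s$.

We shall often use the following remark. If $Z\subset Z'\subset F$ and $0<\diam Z'\le M\diam Z$, then
\begin{equation}\label{eq:finite}
\diam Z/\diam Z'\ \text{ lies in a finite set depending only on }M.
\end{equation}
Indeed, this quotient has the form $\sigma_\bw$ with $\sigma_\bw\ge1/M$. For a tile $A$, put $\Delta(A)=\diam f(A)$. Then $\Delta(A)\asymp w(A)$.

\begin{lemma}\label{lem:linear}
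There is a tile $A^0$ such that $\Delta(A)/w(A)$ takes only finitely many values on the tiles $A\subset A^0$.
\end{lemma}

\begin{proof}
Let $F_\bk$ be the smallest cylinder containing $f(A)$, so that $\sigma_\bk=\Delta(A)$. By \eqref{eq:tile}, $f(A)$ is a union of cylinders $F_{\bk\bw}$ with $\bw$ of bounded length. Thus
\begin{equation}\label{eq:g}
g(A):=\frac{\nu'(f(A))}{\nu(A)}=\Big(\frac{\Delta(A)}{w(A)}\Big)^s\beta(A),
\end{equation}
where $\beta$ takes finitely many positive values. In particular, $g$ is bounded.

Let $A'$ be the first member of a chain of $A$, or the successor of $A$ in a chain. Apply \eqref{eq:finite} with $Z'=f(A\cup A')$. Together with \eqref{eq:g}, it shows that $g(A')/g(A)$ lies in a fixed finite set. Choose $\delta>0$ such that each of these quotients is either $1$ or differs from $1$ by more than $\delta$. Choose $C\ge1$ such that $\sum_{b>a}\nu(A_b)\le C\nu(A_a)$ in every chain $(A_a)$. Finally, choose $A^0$ such that $g_0=g(A^0)$ satisfies $\sup g<(1+\delta/C)g_0$.

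Suppose that $g(A)=g_0$, and let $(A_a)$ be a chain of $A$ on which $g$ is not identically $g_0$. Its first member $A_a$ with $g(A_a)\ne g_0$ must satisfy $g(A_a)<(1-\delta)g_0$. Hence
\[
\sum_b\big(g(A_b)-g_0\big)\nu(A_b)<-\delta g_0\nu(A_a)+\frac{\delta g_0}{C}\,C\nu(A_a)=0 .
\]
The measures have no atoms, so the sum of these expressions over all chains of $A$ is zero. Therefore no such chain exists. By induction $g=g_0$ on all descendants of $A^0$, and \eqref{eq:g} gives the result.
\end{proof}

\begin{lemma}\label{lem:rational}
We have $\log\rho_1/\log\rho_n\in\bQ$.
\end{lemma}

\begin{proof}
Take $i\in\Sigma_T$ and a word $\bv$ with $T_\bv\subset A^0$. For $a\ge0$, choose $b=b(a)$ with $\rho_1^{b+1}<\rho_n^a\le\rho_1^b$. The tiles $A=\bv in^aK_2$ and $A'=\bv(i+1)1^bK_1$, as well as their union, have diameter $\asymp\rho_n^a$. By \eqref{eq:finite}, $\Delta(A)/\Delta(A')$ takes finitely many values as $a$ varies. By Lemma~\ref{lem:linear}, so does $\rho_n^a/\rho_1^{b(a)}$. Two of these values coincide, which proves the lemma.
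\end{proof}

\subsection{Varying the weights}

Let $\tilde\Gamma$ be the group generated by all $\rho_j$ and $\sigma_j$. Let $\tilde H$ be the set of homomorphisms $\chi:\tilde\Gamma\to(0,\infty)$ with $\sum\chi(\rho_j)=1$. Every element of $H(\brho)$ extends to $\tilde\Gamma$, because $(0,\infty)$ is a divisible group. We may therefore regard $\cO=\cO(\brho)$ as a ring of functions on $\tilde H$. We define $\hat r$ for all $r\in\tilde\Gamma$ as before. In this subsection and the next, classes are taken with $x_j=\hat\rho_j$.

\begin{lemma}\label{lem:allweights}
There are a word $\bk_0$ and a positive function $b$ on $\tilde H$ such that $[f^{-1}(F_\bk)]=b\,\hat\sigma_\bk$ for every word $\bk$ beginning with $\bk_0$.
\end{lemma}

\begin{proof}
Consider a cylinder $F_\bk\subset f(A^0)$, and put $E=f^{-1}(F_\bk)$. We have $\diam E\asymp\sigma_\bk$ and $\dist(E,T\setminus E)>t:=c\sigma_\bk$, for a constant $c\in(0,1)$. Hence $E$ is the union of a bounded number of cylinders $T_\bu$ with $\bu\in\cC_t$, and it misses the other ones.

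For each such $\bu$, consider the tile $A=\bu K_1\subset E$. The quotient $\Delta(A)/\sigma_\bk$ lies in a fixed finite set by \eqref{eq:finite}. So does $\Delta(A)/\rho_\bu$, by Lemma~\ref{lem:linear}. Consequently
\[
b_\bk:=\frac{[E]}{\hat\sigma_\bk}=\sum_\bu\frac{\hat\rho_\bu}{\hat\sigma_\bk}
\]
belongs to a fixed finite set of positive functions on $\tilde H$.

Let $\mathcal B(\bk)$ be the set of functions $b_{\bk\bw}$, where $\bw$ runs over all words. Choose $\bk_0$ with $F_{\bk_0}\subset f(A^0)$ so that $\mathcal B=\mathcal B(\bk_0)$ has the least possible cardinality. Then $\mathcal B(\bk)=\mathcal B$ for every extension $\bk$ of $\bk_0$.

Fix $\chi\in\tilde H$. Additivity of classes gives
\[
b_\bk(\chi)=\sum_{j=1}^l\chi(\sigma_j)\,b_{\bk j}(\chi).
\]
Apply this to extensions $\bk$ of $\bk_0$ at which $b_\bk(\chi)$ is largest and smallest. We get $\sum\chi(\sigma_j)\ge1$ and $\sum\chi(\sigma_j)\le1$, so the right-hand side is an average. If $b_\bk(\chi)$ is largest, it follows that $b_{\bk\bw}(\chi)=b_\bk(\chi)$ for all $\bw$. As $\mathcal B(\bk)=\mathcal B$, all members of $\mathcal B$ agree at $\chi$. Since $\chi$ was arbitrary, $\mathcal B$ consists of one function.
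\end{proof}

\subsection{Local modules and the proof of Theorem~\ref{thm:nec}}

For $E\subset T$, let $\cM(E)$ be the additive group generated by the functions $\hat\lambda^{-k}[Z]$, where $k\ge0$ and $Z\subset E$ is clopen in $T$. For $E\subset F$, let $\cM'(E)$ be the additive group generated by the functions $\hat\lambda^{-k}\hat\sigma_\bk$ with $k\ge0$ and $F_\bk\subset E$. Put $\cO'=\bZ[\hat\sigma_1,\dots,\hat\sigma_l,\hat\lambda^{-1}]$. Then
\begin{equation}\label{eq:modules}
\cM(T_\bu)=\hat\rho_\bu\cO,\qquad
\cM(T_\bu\cup T_\bv)=\hat\rho_\bu\cO+\hat\rho_\bv\cO,\qquad
\cM'(F_\bk)=\hat\sigma_\bk\cO' .
\end{equation}
In the first two identities, the inclusion $\subset$ follows by decomposing a clopen set into small cylinders. The inclusion $\supset$ follows from Lemma~\ref{lem:unit}. The third identity is immediate.

Call $x\in T$ \emph{stable} if $\cM(E)$ is the same for all sufficiently small neighbourhoods $E$ of $x$, and denote this group by $\cM(x)$. Define stable points $y\in F$ and the groups $\cM'(y)$ in the same way. Put $\Omega=f^{-1}(F_{\bk_0})$. By Lemma~\ref{lem:allweights}, a point $x\in\Omega$ is stable if and only if $f(x)$ is, and then
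\begin{equation}\label{eq:invariant}
\cM(x)=b\,\cM'(f(x)).
\end{equation}

Call a point of $T$ \emph{simple} if it has only one address. All but countably many points are simple. Since $\hat\rho_1$ and $\hat\rho_n$ are units of $\cO$, \eqref{eq:modules} gives the following facts.
\begin{itemize}
\item[(i)] If $x\in T_\bv$ is simple and stable, then $\cM(x)=\hat\rho_{\bv\bu}\cO$ for some word $\bu$.
\item[(ii)] If $x=\pi(\bv\xi)$, where $\xi\in\{1,n\}^\bN$ is not eventually constant, then $x$ is simple and stable, and $\cM(x)=\hat\rho_\bv\cO$.
\item[(iii)] For $i\in\Sigma_T$ the point $\Psi_{\bv i}(1)$ is stable. Indeed, the sets $T_{\bv in^a}\cup T_{\bv(i+1)1^a}$ form a basis of its neighbourhoods, and they all have the same group.
\end{itemize}

The next lemma is where the dust-like structure of $F$ enters.

\begin{lemma}\label{lem:homog}
Let $x\in\Omega$ be stable.
\begin{enumerate}
\item Every stable point $x'$ close enough to $x$ satisfies $\cM(x')=\hat\sigma_\bw\cM(x)$ for some word $\bw$.
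\item For every word $\bw$, every neighbourhood of $x$ contains a simple stable point $x'$ with $\cM(x')=\hat\sigma_\bw\cM(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J'$ be the set of letters $j$ for which $\hat\sigma_j$ is a unit of $\cO'$. By \eqref{eq:modules}, a point of $F$ is stable exactly when all but finitely many of its letters lie in $J'$. By (ii), $\Omega$ contains uncountably many stable points. Hence so does $F$, and $J'$ has at least two elements.

Let $\bk$ be a prefix of $f(x)$ so long that $F_\bk\subset F_{\bk_0}$ and $\cM'(f(x))=\hat\sigma_\bk\cO'$. Every stable point of $F_\bk$ has a group of the form $\hat\sigma_{\bk\bw}\cO'$. Conversely, for each $\bw$, the uncountably many points of $\bk\bw(J')^\bN$ are stable and have this group. Some of them have simple preimages. Both assertions now follow from \eqref{eq:invariant}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
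The first assertion is Lemma~\ref{lem:rational}. Let $i\in\Sigma_T$, choose $\bv$ with $T_\bv\subset\Omega$, and put $x^*=\Psi_{\bv i}(1)$. This point is stable by (iii). By Lemma~\ref{lem:homog}(2) with the empty word, there is a simple stable point $x\in T_{\bv i}\cup T_{\bv(i+1)}$ with $\cM(x)=\cM(x^*)$. Write $\{j,j'\}=\{i,i+1\}$, where $x\in T_{\bv j}$.

By (ii), there are stable points arbitrarily close to $x^*$ whose group is $\hat\rho_{\bv j'}\cO$. So Lemma~\ref{lem:homog}(1) gives a word $\bw$ with
\[
\hat\rho_{\bv j'}\cO=\hat\sigma_\bw\cM(x^*)=\hat\sigma_\bw\cM(x).
\]
Since $x$ is simple, $T_{\bv j}$ is a neighbourhood of $x$. By Lemma~\ref{lem:homog}(2), it contains a simple stable point whose group is $\hat\sigma_\bw\cM(x)$. By (i) we conclude that $\hat\rho_{\bv j'}\cO=\hat\rho_{\bv j\bu}\cO$ for some word $\bu$. This means that $\rho_{j'}/(\rho_j\rho_\bu)\in U(\brho)$.
\end{proof}

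\subsection{The group $U$ and the proof of Proposition~\ref{prop:regular}}

In this subsection all objects refer to $\btau$. From the definition of $J$ we have $\lambda\in G\subset U$, and
\begin{equation}\label{eq:G}
\text{for each }r\in G\text{ there is }k\ge0\text{ with }\lambda^kr\in\Gamma^+ .
\end{equation}
For $A=\sum a_rz(r)$ we write $A(\chi)=\sum a_r\chi(r)$. We shall use the following theorem of Ljunggren \cite{Lj} and Tverberg \cite{Tv}: if $a>b>0$, then the polynomial $Y^a\pm Y^b\pm1$, with its cyclotomic factors removed, is constant or irreducible over $\bQ$.

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
If $\tau_\bu\in G$, then \eqref{eq:G} applied to $\tau_\bu^{-1}$ shows that all letters of $\bu$ lie in $J$. By Gordan's theorem of the alternative in $(\Gamma/G)\otimes\bQ$, there is therefore a homomorphism $\eta:\Gamma/G\to\bR$ with $\eta(\tau_j)>0$ for all $j\notin J$. Such $\eta$ form an open subset of $\operatorname{Hom}(\Gamma/G,\bR)$.

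Let $H_J$ be the set of homomorphisms $\chi:\Gamma\to(0,\infty)$ with $P_J(\chi)=0$. It contains $r\mapsto r^{s_0}$ for a suitable $s_0\ge0$. For $\chi\in H_J$ and $t>0$, put
\[
\chi_t(r)=\chi(r)\,e^{-t\eta(r)}\,r^{\delta(t)},
\]
where $\delta(t)$ is the unique real number for which $\chi_t\in H$. As $t\to\infty$ we have $\delta(t)\to0$. Thus $\chi_t\to\chi$ on $G$, while $\chi_t(\tau_j)\to0$ for $j\notin J$. In particular, every function in $\cO$ has a finite limit along $\chi_t$.

Let $\eps\in U$. Both $\chi_t(\eps)$ and $\chi_t(\eps)^{-1}$ have finite limits, so $\eta(\eps)=0$. This holds for an open set of $\eta$, so $\eps$ has finite order in the finitely generated group $\Gamma/G$. This proves that $U/G$ is finite, and it proves (a).

For the other cases we fix $\eps\in U$ and show that $\eps\in G$. Choose $A\in\bZ[\Gamma]$, supported on $\lambda^\bZ\Gamma^+$, with $\chi(\eps)=A(\chi)$ on $H$. Grade $\bQ[\Gamma]$ by $\eta$. Then $A$ has no terms of negative degree, and its part $A_0$ of degree zero lies in $\bZ[G]$. Letting $t\to\infty$ gives
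\begin{equation}\label{eq:face}
\chi(\eps)=A_0(\chi)\qquad(\chi\in H_J).
\end{equation}

\emph{Case} (b). Say $J=\{1,2\}$. First suppose that $\tau_1$ and $\tau_2$ are multiplicatively independent, and write $\eps^N=\tau_1^a\tau_2^b$. By \eqref{eq:face}, the function $u^a(1-u)^b$ on $(0,1)$ is the $N$th power of a rational function of $u$. So $N$ divides $a$ and $b$, and $\eps\in G$.

Otherwise there is $\gamma\in(0,1)$ with $G=\langle\gamma^N\rangle$, $\eps=\gamma^k$, $\tau_1=\gamma^{Na}$ and $\tau_2=\gamma^{Nb}$. Let $y_0\in(0,1)$ be the positive root of $Y^{Na}+Y^{Nb}-1$, and let $\zeta=e^{2\pi\sqrt{-1}/N}$. The roots $y_0$ and $\zeta y_0$ are conjugate over $\bQ$. This follows from the theorem above if $a\ne b$, and from Eisenstein's criterion if $a=b$. By \eqref{eq:face}, $y_0^k$ is a Laurent polynomial in $y_0^N$ with integer coefficients. Conjugating gives $\zeta^k=1$, so $\eps\in G$.

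\emph{Case} (c). Let $d$ be the rank of $\Gamma$. Both $H$ and $H_J$ are real manifolds of dimension $d-1$. The common zeros of two coprime Laurent polynomials have dimension at most $d-2$. Hence, if $Q\in\bQ[\Gamma]$ is irreducible and vanishes on $H$, then $Q$ divides $z(\eps)-A$. Comparing the parts of lowest degree, we find that
\begin{equation}\label{eq:lowest}
\text{the part of lowest degree of }Q\text{ divides }z(\eps)-A_0 .
\end{equation}
If $P$ is irreducible, this gives $z(\eps)-A_0=P_JB$ for some $B\in\bQ[\Gamma]$. If $P_J$ is irreducible, the same identity follows from \eqref{eq:face}. Suppose that $\eps\notin G$. Keeping only the terms in the coset $\eps G$, we obtain $z(\eps)=P_JB'$ for some $B'$. This is impossible, because $P_J$ vanishes on $H_J$.

\emph{Case} (d). Here $1,n\in J$. If at most one letter lies outside $J$, then $\Gamma/G$ is trivial or infinite cyclic. By (a) and (b), we may therefore assume that $n=5$, that $J$ has three elements, and that $\Gamma/G$ has rank one. The third ratio indexed by $J$ is commensurable with $\lambda$, so $G$ is cyclic. In suitable coordinates we have $\bQ[\Gamma]=\bQ[y^{\pm1},v^{\pm1}]$, $\bZ[G]=\bZ[y^{\pm N}]$, $z(\eps)=y^k$, and
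\[
P=P_J(y)-y^cv^\alpha-y^{c'}v^\beta,\qquad P_J=1-y^{Na_1}-y^{Na_2}-y^{Na_3}.
\]
Here the $a_j$ are positive, and $0<\alpha\le\beta$ are coprime.

Suppose that $\alpha=\beta=1$, and let $C=\gcd(P_J,\,y^c+y^{c'})$. The zeros of $C$ are roots of unity different from $1$. The polynomial $P/C$ is irreducible and vanishes on $H$. By \eqref{eq:lowest}, $y^k-A_0$ vanishes at $y_0$ and at $\zeta y_0$, where $y_0\in(0,1)$ is the positive root of $P_J$ and $\zeta=e^{2\pi\sqrt{-1}/N}$. Hence $N$ divides $k$.

Suppose that $\alpha<\beta$. By (c) it suffices to show that $P$ is irreducible. If it is not, Gauss's lemma writes $-y^{-c'}P$ as a product of two monic polynomials in $v$ of positive degree over $\bZ[y^{\pm1}]$. At $y=1$ the product is $v^\beta+v^\alpha+2$, whose roots all have modulus at least $1$. One factor has constant term $\pm1$ at $y=1$, so its roots have modulus $1$ and satisfy $v^\alpha=v^\beta=-1$. Thus $\alpha$ and $\beta$ are odd, and the only such root is $-1$, which is simple. The factor is therefore $v-h(y)$, with $h\in\bZ[y^{\pm1}]$ and $h(1)=-1$, and
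\[
P_J=y^ch^\alpha+y^{c'}h^\beta .
\]
On the unit circle $|P_J|\le4$. Since $\beta\ge\alpha+2$, this forces $|h|<2$ there. If $h$ had two or more terms, its maximum modulus on the circle would be at least the sum of the moduli of its two extreme coefficients, as one sees by averaging over roots of unity. Hence $-h$ is a power of $y$, and all nonzero coefficients of $P_J$ are negative. This contradicts the fact that $P_J$ has constant term $1$.
\end{proof}

\section{Sufficient condition for $D\sim T$}

In Subsections 3.1--3.3 we assume the hypotheses of Theorem~\ref{thm:suf}. The plan is to assign to each ball of $D$ a clopen subset of $T$ with the same class.

\subsection{Balls and their classes}

Replacing each letter $j$ by the word $\omega_j$ identifies $X$ with $\Sigma_m^\bN$. We give $X$ the metric $d(x,x')=\tau_{x\wedge x'}$, computed in $\Sigma_m^\bN$. Each $X_\bu$ is then a $\btau$-cylinder of diameter $\rho_\bu$, and $(X,d)\sim D$.

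For $0<t\le1$, the closed balls of radius $t$, called \emph{$t$-balls}, partition $X$. They are $\btau$-cylinders with diameters in $(t\tau_{\min},t]$, where $\tau_{\min}=\min\tau_j$. A set is \emph{$t$-coarse} if it is a union of $t$-balls. Such a set is $t'$-coarse for all $t'\le t$. If $t<1$, it is also a union of cylinders $X_\bu$ with $\bu\in\cC_t$. If $A$ is $t$-coarse, then $\bu A$ is $\rho_\bu t$-coarse.

Let $\Lambda=\bZ[\Gamma(\btau)]/(P)$, and let $x(r)$ be the image of $z(r)$ in $\Lambda$. From now on, classes are taken in $\Lambda$, with $x_j=x(\rho_j)$. A $\btau$-cylinder $B$ has class $x(\diam B)$, and this class is nonzero, as evaluation at any point of $H$ shows. Put $\theta=x(\lambda)=x_1^p=x_n^q$.

\begin{lemma}\label{lem:match}
If $E$ and $E'$ are $t$-coarse and $[E]=[E']$, then there is a diameter-preserving bijection between the $t$-balls of $E$ and those of $E'$.
\end{lemma}

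\begin{proof}
Summing over $t$-balls, we have
\[
\sum_{B\subset E}z(\diam B)-\sum_{B\subset E'}z(\diam B)=PC
\]
for some $C\in\bZ[\Gamma]$. Suppose that $C\ne0$, and let $r_-\le r_+$ be the least and greatest numbers in its support. Then $r_+$ and $\tau_{\min}r_-$ lie in the support of $PC$, which is contained in $(t\tau_{\min},t]$. This gives $r_+\le t<r_-$, a contradiction. So $C=0$.
\end{proof}

\begin{lemma}\label{lem:geom}
There is $c_1>0$ such that the following hold for $0<t<1$.
\begin{enumerate}
\item If $E$ is saturated and $t$-coarse, then $\dist(\pi E,\pi(X\setminus E))\ge c_1t$.
\item $X$ has a partition into saturated $\kappa^2t$-coarse sets $W$ with $\diam\pi W\le2t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bu,\bu'\in\cC_t$ with $X_\bu\subset E$ and $X_{\bu'}\subset X\setminus E$. Since $E$ is saturated, the intervals $\Psi_\bu[0,1]$ and $\Psi_{\bu'}[0,1]$ do not touch. If another interval from $\cC_t$ lies between them, their distance is at least $\kappa t$. Otherwise they are separated by the image under $\Psi_\bv$ of a first-level gap, where $\bv$ is their longest common prefix, and $\rho_\bv>t$.

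(2) Start with the sets $\bu L$ and $\bu R$, for $\bu\in\cC_t$. Merge $\bu R$ with $\bu'L$ whenever $\{\bu n^\infty,\bu'1^\infty\}$ is a touching pair.
\end{proof}

\subsection{Repairing a partition}

\begin{lemma}\label{lem:exchange}
Let $r\in\Gamma$, and suppose that $\lambda^{k_0}r$ or $\lambda^{k_0}r^{-1}$ lies in $\Gamma^+(\btau)$ for some $k_0\ge0$. Then there are saturated sets $Y\subset R$ and $Y'\subset L$ such that $[Y]=x(r)[Y']$ and exactly one of the relations $n^\infty\in Y$ and $1^\infty\in Y'$ holds.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\lambda^{k_0}r\in\Gamma^+(\btau)$. Let $\cI$ be the set of finite sums of classes of inner sets. It is closed under multiplication by the $x_j$. The element $x(\lambda^{k_0}r)$ is the class of a $\btau$-cylinder, and so is a sum of elements $x_\bu$. Therefore $x(\lambda^{k_0}r)\cI\subset\cI$.

We claim that for $\beta\in\cI$ and all large $k$, the element $\theta^k\beta$ is the class of an inner set contained in $L\setminus1^{pk}L$, and also of an inner set contained in $R$. To see this, write $\beta=\sum_{a=1}^N[A_a]$ with $A_a$ inner, and let $2^{k-2}\ge N$. Choose distinct words $\bw_1,\dots,\bw_N$, each made of $k$ blocks from $\{1^p,n^q\}$. Let them all begin with $1^pn^q$ for the first assertion, and with $n^q$ for the second. The cylinders $X_{\bw_a}$ are disjoint and have class $\theta^k$. So $\bigcup_a\bw_aA_a$ is the required set.

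By Lemma~\ref{lem:unit} there are $\alpha,\beta\in\cI$ with $[L]+\beta=\alpha$. Take $k$ large. Let $Y'$ be the union of the saturated set $1^{pk}L$ and an inner subset of $L\setminus1^{pk}L$ of class $\theta^k\beta$. Then $1^\infty\in Y'$ and $[Y']=\theta^k\alpha$. Let $Y$ be an inner subset of $R$ of class
\[
\theta^{k-k_0}\cdot x(\lambda^{k_0}r)\alpha=x(r)[Y'] .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:repair}
There is $c\in(0,1)$ with the following property. Let $0<t<1$, and let a saturated set $E$ be partitioned into $t$-coarse sets $E_1,\dots,E_N$. Then $E$ has a partition into saturated $ct$-coarse sets $E_1',\dots,E_N'$ with $[E_a']=[E_a]$ for all $a$.
\end{lemma}

\begin{proof}
Each $E_a$ is a union of cylinders from $\cC_t$. Call a touching pair \emph{bad} if its points lie in two different sets $E_a$. A bad pair has the form $\{\bu n^\infty,\bu'1^\infty\}$, where $\bu=\bv in^k$ and $\bu'=\bv(i+1)1^{k'}$ belong to $\cC_t$ and $i\in\Sigma_T$.

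The quotient $r=\rho_{\bu'}/\rho_\bu$ lies in $(\kappa,\kappa^{-1})$. It also lies in the coset $(\rho_{i+1}/\rho_i)\langle\rho_1,\rho_n\rangle$, and the group $\langle\rho_1,\rho_n\rangle$ is discrete. So $r$ belongs to a finite set independent of $t$. Since $i$ is weakly substitutable, Lemma~\ref{lem:exchange} applies to $r$. Fix sets $Y,Y'$ for each of these finitely many values of $r$, and choose $c_0\in(0,1)$ such that all of them are $c_0$-coarse.

For every bad pair, with $X_\bu\subset E_a$ and $X_{\bu'}\subset E_b$, move $\bu Y$ from $E_a$ to $E_b$ and move $\bu'Y'$ from $E_b$ to $E_a$. The sets moved for different pairs are disjoint, since $L\cap R=\emptyset$. No class changes, because
\[
[\bu Y]=x_\bu\, x(r)[Y']=[\bu'Y'].
\]
The resulting sets $E_a'$ are $c_0\kappa t$-coarse.

It remains to check that they are saturated. A touching pair inside one cylinder of $\cC_t$ is not split, because the sets $Y$ and $Y'$ are saturated. Every other touching pair consists of two endpoints of such cylinders. If it was not bad, neither of its points has moved. If it was bad, exactly one of its points has moved, and it has joined the other one.
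\end{proof}

\subsection{Proof of Theorem~\ref{thm:suf}}

Let $c$ be as in Lemma~\ref{lem:repair}, and put $\delta=\min\{c,\kappa^2/2\}$ and $r_k=\delta^k$. For each $k\ge0$ and each $r_k$-ball $B$, we construct a saturated set $V_k(B)$ such that:
\begin{itemize}
\item[(V1)] for fixed $k$ the sets $V_k(B)$ partition $X$, and $V_{k+1}(B')\subset V_k(B)$ whenever $B'\subset B$;
\item[(V2)] $[V_k(B)]=[B]$, so in particular $V_k(B)\ne\emptyset$;
\item[(V3)] $V_k(B)$ is $cr_k$-coarse, and $\diam\pi V_k(B)\le2\kappa^{-2}r_k$.
\end{itemize}

Start with $V_0(X)=X$. Suppose that $V_k(B)$ is given. It is $r_{k+1}$-coarse because $\delta\le c$. Intersect it with the partition of Lemma~\ref{lem:geom}(2) for $t=\kappa^{-2}r_{k+1}$. This divides $V_k(B)$ into saturated $r_{k+1}$-coarse sets $W$ with $\diam\pi W\le2\kappa^{-2}r_{k+1}$.

Apply Lemma~\ref{lem:repair} to the partition of each $W$ into $r_{k+1}$-balls. Every such ball is replaced by a saturated $cr_{k+1}$-coarse subset of $W$ with the same class. By (V2) and Lemma~\ref{lem:match}, the $r_{k+1}$-balls of $V_k(B)$ are in class-preserving bijection with the $r_{k+1}$-balls $B'\subset B$. Let $V_{k+1}(B')$ be the replacement of the ball matched with $B'$. Then (V1)--(V3) continue to hold.

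For $x\in X$, let $B_k(x)$ be the $r_k$-ball containing $x$. Let $\phi(x)$ be the unique point of $\bigcap_k\pi V_k(B_k(x))$. For each $k$ the sets $\pi V_k(B)$ partition $T$, and these partitions are nested. So $\phi:X\to T$ is onto. If $r_{k+1}<d(x,x')\le r_k$, then $x$ and $x'$ lie in the same $r_k$-ball but in different $r_{k+1}$-balls. By (V3) and Lemma~\ref{lem:geom}(1),
\[
c_1c\,r_{k+1}\le|\phi(x)-\phi(x')|\le2\kappa^{-2}r_k .
\]
Thus $\phi$ is bi-Lipschitz, and $D\sim X\sim T$.\qed

\subsection{Proofs of Theorems~\ref{thm:main} and \ref{thm:example}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(1) is Theorem~\ref{thm:suf}. Assume (2). Since $\brho$ is derived from $\btau$, restriction maps $H(\btau)$ into $H(\brho)$. The induced map on functions sends $\cO(\brho)$ into $\cO(\btau)$. Hence $U(\brho)\subset U(\btau)=G(\btau)$. By Theorem~\ref{thm:nec}, for each touching letter $i$ one of $(\rho_{i+1}/\rho_i)^{\pm1}$ lies in $\Gamma^+(\btau)G(\btau)$. Now \eqref{eq:G} gives (3).
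\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
In both cases we may take $\lambda=a^2$, and $\rho_4/\rho_3=a$. The only powers of $a$ in $\Gamma^+(\brho)$ are even powers. So the letter $3$ is not weakly substitutable over $\brho$.

(1) With $y=z(a)$ and $v=z(b)$, the characteristic polynomial is $1-4y^2-v(1+y)$. It has degree one in $v$ and coprime coefficients, so it is irreducible. Apply Proposition~\ref{prop:regular}(c) and Theorem~\ref{thm:main}.

(2) The vector $\brho$ is derived from $\btau=(a,a,b)$ through the words
\[
11,\quad 12,\quad 3,\quad 13,\quad 23,\quad 21,\quad 22 .
\]
Since $a\in\Gamma^+(\btau)$, the letter $3$ is weakly substitutable over $\btau$. Theorem~\ref{thm:suf} gives $D\sim T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CP} D. Cooper and T. Pignataro, \emph{On the shape of Cantor sets}, J. Differential Geom. 28 (1988), 203--221.

\bibitem{DS} G. David and S. Semmes, \emph{Fractured Fractals and Broken Dreams}, Oxford University Press, 1997.

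\bibitem{FM} K. J. Falconer and D. T. Marsh, \emph{On the Lipschitz equivalence of Cantor sets}, Mathematika 39 (1992), 223--233.

\bibitem{Lj} W. Ljunggren, \emph{On the irreducibility of certain trinomials and quadrinomials}, Math. Scand. 8 (1960), 65--70.

\bibitem{MT} B. Marcus and S. Tuncel, \emph{The weight-per-symbol polytope and scaffolds of invariants associated with Markov chains}, Ergodic Theory Dynam. Systems 11 (1991), 129--180.

\bibitem{RRW} H. Rao, H.-J. Ruan and Y. Wang, \emph{Lipschitz equivalence of Cantor sets and algebraic properties of contraction ratios}, Trans. Amer. Math. Soc. 364 (2012), 1109--1126.

\bibitem{Survey} H. Rao, H.-J. Ruan and Y. Wang, \emph{Lipschitz equivalence of self-similar sets: algebraic and geometric properties}, arXiv:1303.0370.

\bibitem{RRX} H. Rao, H.-J. Ruan and L.-F. Xi, \emph{Lipschitz equivalence of self-similar sets}, C. R. Acad. Sci. Paris, Ser. I 342 (2006), 191--196.

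\bibitem{RZ} H. Rao and Y. Zhang, \emph{Higher dimensional Frobenius problem and Lipschitz equivalence of Cantor sets}, arXiv:1411.7116.

\bibitem{RWX} H.-J. Ruan, Y. Wang and L.-F. Xi, \emph{Lipschitz equivalence of self-similar sets with touching structures}, arXiv:1207.6674.

\bibitem{Tv} H. Tverberg, \emph{On the irreducibility of the trinomials $x^n\pm x^m\pm1$}, Math. Scand. 8 (1960), 121--126.

\bibitem{XR07} L.-F. Xi and H.-J. Ruan, \emph{Lipschitz equivalence of generalized $\{1,3,5\}$-$\{1,4,5\}$ self-similar sets}, Sci. China Ser. A 50 (2007), 1537--1551.

\bibitem{XR08} L.-F. Xi and H.-J. Ruan, \emph{Lipschitz equivalence of self-similar sets satisfying the strong separation condition}, Acta Math. Sinica (Chin. Ser.) 51 (2008), 493--500.

\bibitem{XX} L.-F. Xi and Y. Xiong, \emph{Lipschitz equivalence class, ideal class and the Gauss class number problem}, arXiv:1304.0103.

\bibitem{XX21} L.-F. Xi and Y. Xiong, \emph{Algebraic criteria for Lipschitz equivalence of dust-like self-similar sets}, J. London Math. Soc. 103 (2021).

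\end{thebibliography}

\end{document}
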